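# Isomonodromic Deformations with Arbitrary Spectra: Hamiltonian Dynamics, Painlevé Property and Fredholm Determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hamiltonian theory of dual isomonodromic deformations is extended from finite matrices to Hilbert space. The two diagonal matrices of deformation parameters become arbitrary bounded normal operators, and the times become bi-Lipschitz embeddings of their spectra. The resulting system is shown to have the Painlevé property for all Hilbert–Schmidt initial data: its $\tau$-function is holomorphic on the universal cover of the space of times, is entire in the data, and vanishes exactly at the singularities of the solution. Along each of the two dual families of flows, $\tau$ is a nonvanishing factor times a regularized Fredholm determinant. For finite spectra, and for spectral measures satisfying a Frostman bound, both are explicit in the initial data.

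## 1. Monodromy Preserving Hamiltonian Systems in Hilbert Space

### 1.1 Isomonodromic Deformation Equations

The equations of Jimbo, Miwa, Môri and Sato [JMMS] govern the deformations of

$$\frac{\partial}{\partial\lambda}-\mathcal N(\lambda),\qquad \mathcal N(\lambda)=B+G^T(\lambda-A)^{-1}F, \tag{1.1}$$

that leave the monodromy unchanged. Here $F,G$ are rectangular matrices, and the times are the eigenvalues of the diagonal matrices $A,B$. Harnad [H1], [H2] derived these equations from commuting $R$-matrix Hamiltonians and found the duality interchanging $A$ and $B$. For a special class of solutions, obtained by dressing, he and Its identified the $\tau$-function as a Fredholm determinant ([HI]; [H2], Theorem 3.3).

For finite rank and finitely many poles much more is known. The Painlevé property and the analyticity of $\tau$ are due to Miwa [Mi] and Malgrange [Ma]; see also [P2]. Determinant formulae in terms of monodromy data are given in [GL], [CGL], [Be]. The duality and the Hamiltonian structure are generalized in [Bo], [BHH].

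Some systems with continuous spectrum have also been studied. Following Korotkin and Samtleben [KS], Desideri [D] derived a finite rank Schlesinger system with a $C^1$ density of residues on a circle. Finite temperature correlation functions give special solutions of integro-differential Painlevé systems [IIKS], [CT]. I know of no result on the global behaviour of the general solution in the presence of continuous spectrum.

Here $A$ and $B$ are both arbitrary bounded normal operators. Their spectra may contain accumulating eigenvalues, curves, Cantor sets or open regions, so that monodromy matrices are no longer available as coordinates. The main result, Theorem 3.5, extends the Miwa–Malgrange theorem to this setting, with no smallness, genericity or smoothness assumption on the data. Theorem 3.3 and Proposition 3.4 give the determinant representations. The Hamiltonian structure is set up in the next subsection, and Section 2 explains what replaces the invariance of monodromy.

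Several ideas are borrowed. Moving poles by a change of complex structure appears in Levin and Olshanetsky [LO]. The view of $\tau$ as a Cauchy–Riemann determinant is Palmer's [P1]. Gluing local model solutions is standard in Riemann–Hilbert analysis, and is used for $\tau$-functions in [GL].

### 1.2 Nonautonomous Hamiltonian Structure and Duality

Let $(X,dx)$ and $(Y,dy)$ be $\sigma$-finite measure spaces with separable $L^2$ spaces. Let $a:X\to E$ and $b:Y\to E'$ be measurable maps into compact subsets of $\mathbb C$. Every bounded normal operator on a separable Hilbert space is unitarily equivalent to multiplication by such a map.

The bi-Lipschitz maps $E\to\mathbb C$ form an open subset of the Banach space $\mathrm{Lip}(E)$. Let $\mathcal T(E)$ be the universal cover of the component containing the inclusion $\mathrm{id}$. The space of times is

$$\mathbb T=\mathcal T(E)\times\mathcal T(E'),$$

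with base point $o=(\mathrm{id},\mathrm{id})$. At $(\varphi,\psi)\in\mathbb T$, the operators $A$ and $B$ are multiplication by $\alpha=\varphi\circ a$ and $\beta=\psi\circ b$.

The phase space $M$ consists of pairs $\xi=(F,G)$ of elements of $L^2(X\times Y)$, with symplectic form $\mathrm{tr}(dF\wedge dG^T)$. Put $\mathfrak h=L^2(Y)$, and denote the Schatten classes by $\mathfrak S_p$. Let $N(x)=G(x)^TF(x)$ be the operator on $\mathfrak h$ with kernel $G(x,y)F(x,y')$. The measure

$$\nu_\xi=a_*\big(\|N(x)\|_1\,dx\big)$$

has mass at most $\|\xi\|^2$, and depends continuously on $\xi$ in total variation. We read (1.1) as

$$\mathcal N(\lambda)=B+\int\frac{N(x)\,dx}{\lambda-\alpha(x)}. \tag{1.2}$$

The integral belongs to $L^s_{\rm loc}(\mathbb C;\mathfrak S_1)$ for $1\le s<2$.

For a tangent vector $\dot\varphi\in\mathrm{Lip}(E)$, write $\dot\alpha=\dot\varphi\circ a$ and define

$$H(\dot\varphi)=\int\dot\alpha(x)\,\mathrm{tr}(BN(x))\,dx+\frac12\iint k(x,x')\,\mathrm{tr}(N(x)N(x'))\,dx\,dx',$$

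$$k(x,x')=\frac{\dot\alpha(x)-\dot\alpha(x')}{\alpha(x)-\alpha(x')}. \tag{1.3}$$

All such difference quotients are set equal to zero where the denominator vanishes. The quartic term is a continuous polynomial on $M$ exactly when $k$ is essentially bounded, which is the reason for using Lipschitz times.

The *duality* interchanges $(X,a,\varphi)$ with $(Y,b,\psi)$ and transposes $F$ and $G$. Let $K(\dot\psi)$ be the image of (1.3) under it. The deformation equations are

$$dG=\frac{\delta\theta}{\delta F},\qquad dF=-\frac{\delta\theta}{\delta G},\qquad \theta=H(d\varphi)+K(d\psi). \tag{1.4}$$

They are invariant under duality. For finite $X,Y$ they are the equations of [H2], with the sign of $G$ reversed. Their $\varphi$-components are

$$\dot G(x)^T=\Omega(x)G(x)^T,\qquad \dot F(x)=-F(x)\Omega(x),\qquad \dot N=[\Omega,N],$$

$$\Omega(x)=\dot\alpha(x)B+\int k(x,x')N(x')\,dx'. \tag{1.5}$$

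**Proposition 1.1:** *The Hamiltonians $H(\dot\varphi)$, $K(\dot\psi)$ Poisson commute. The system (1.4) is Frobenius integrable, and $\theta$ is closed on its solutions.*

*Proof:* Mark the quantities belonging to a second tangent vector with a tilde. At fixed times, the derivative of $\tilde H$ along the flow of $H$ is $\int\mathrm{tr}(N[\tilde\Omega,\Omega])\,dx$. After antisymmetrization in $x,x'$, its part linear in $B$ has a coefficient proportional to

$$(\dot{\tilde\alpha}(x)-\dot{\tilde\alpha}(x'))\,k-(\dot\alpha(x)-\dot\alpha(x'))\,\tilde k=0.$$

The remaining part is $\iiint\tilde k_{12}k_{13}\,\mathrm{tr}(N_1[N_2,N_3])$, where subscripts refer to points $x_1,x_2,x_3$. The trace is totally antisymmetric. The antisymmetrization of $\tilde k_{12}k_{13}$ vanishes trivially if two of the $\alpha_i$ coincide. Otherwise it vanishes by the identity

$$d\log(\alpha_1-\alpha_2)\wedge d\log(\alpha_2-\alpha_3)+\text{cyclic}=0.$$

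Thus the $H$'s commute, and by duality so do the $K$'s.

Next put $V=\int N\,dx$ and $V_1=\int\dot\alpha N\,dx$. Let $u$ be multiplication by $\dot\beta$, and let $\Theta$ have kernel $\frac{\dot\beta(y)-\dot\beta(y')}{\beta(y)-\beta(y')}V(y,y')$. Then

$$K=\mathrm{tr}\Big(u\int\alpha N\,dx\Big)+\tfrac12\mathrm{tr}(\Theta V),\qquad [\Theta,B]=[V,u].$$

Along the flow of $H$ at fixed times, $V$ has derivative $[B,V_1]$, and $\int\alpha N$ has derivative $[B,\int\alpha\dot\alpha N]+[V,V_1]$. The derivative of $K$ is therefore

$$\mathrm{tr}([u,V]V_1)+\mathrm{tr}([\Theta,B]V_1)=0.$$

Finally, at fixed $(F,G)$ the form $\theta$ is a superposition of the closed forms $d(\alpha(x)\beta(y))$, $d\log(\alpha(x)-\alpha(x'))$ and $d\log(\beta(y)-\beta(y'))$. Together with commutativity, this gives the last two assertions. ∎

For the solution with value $\xi$ at $o$, define $\tau$ by

$$d\log\tau=\theta,\qquad \tau(o;\xi)=1. \tag{1.6}$$

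Since $0$ is a solution, sufficiently small data can be continued along any compact family of paths. By Proposition 1.1, the solution and $\tau$ are thus well defined holomorphic germs along $\mathbb T\times\{0\}$. The problem is to continue them to all of $\mathbb T\times M$.

## 2. Isotopies and the Transport of the Connection

In this section $\psi$, and hence $B$, is held fixed.

### 2.1 Extension of the Deformation to the Plane

An *isotopy of size $\Lambda$* is a family of homeomorphisms $\Phi_t$ of $\mathbb C$, $0\le t\le1$, continuous and piecewise affine in $t$, such that:

- $\Phi_0=\mathrm{id}$, and $\Phi_t(\lambda)=\lambda$ for $|\lambda|\ge\Lambda$;
- $\Phi_t$, $\Phi_t^{-1}$ and $\dot\Phi_t$ are $\Lambda$-Lipschitz.

We always take $\Lambda$ so large that $E\subset\{|\lambda|<\Lambda\}$ and $\|B\|\le\Lambda$, and we put $D=\{|\lambda|<\Lambda+1\}$.

**Lemma 2.1:** *Each point of $\mathcal T(E)$ has a neighbourhood whose points are represented by paths $\Phi_t|_E$, for isotopies of a common size. If $E$ is finite, one can also arrange that $\bar\partial\Phi_t=0$ near $E$.*

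*Proof:* Represent the point by a polygon with vertices $\varphi_0=\mathrm{id},\dots,\varphi_m$. The Lipschitz constants of the inverse maps are bounded along it. After subdivision, the maps $(\varphi_{i+1}-\varphi_i)\circ\varphi_i^{-1}$ therefore have arbitrarily small norm in $\mathrm{Lip}(\varphi_i(E))$.

By McShane's extension theorem and a cutoff, they extend to $\frac12$-Lipschitz functions $f_i$ supported in a fixed disc. Compose successively with $\mathrm{id}+sf_i$, $0\le s\le1$. A nearby point requires one more such step. If $E$ is finite, use bump functions to make $f_i$ locally constant near $\varphi_i(E)$. ∎

### 2.2 The Gauge Transformation

Fix $p\in(2,3]$, with conjugate exponent $p'<2$. Let $\mathcal W$ be the Banach algebra of bounded Borel functions $D\to\mathfrak S_1$ with weak gradient in $L^{p'}(D;\mathfrak S_1)$. Its norm is $\sup\|f\|_1+\|\nabla f\|_{L^{p'}}$. Functions that agree almost everywhere are *not* identified, because $E$ may have area zero.

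Put $e_t(\lambda)=e^{(\Phi_t(\lambda)-\lambda)B}$. Let $\mathcal G_t$ consist of the products $e_tf$ with $f$ invertible in $1+\mathcal W$. For an operator valued $1$-form $\mathcal A$, write $\mathcal A^g=dg\,g^{-1}+g\mathcal Ag^{-1}$.

Suppose that (1.5) has a solution along $\Phi_t|_E$ for $0\le t\le1$. For **every** $\lambda\in\mathbb C$ define

$$k_t(\lambda,\mu)=\frac{\dot\Phi_t(\lambda)-\dot\Phi_t(\mu)}{\Phi_t(\lambda)-\Phi_t(\mu)},\qquad \Omega_t(\lambda)=\dot\Phi_t(\lambda)B+\int k_t(\lambda,a(x))N_t(x)\,dx,$$

$$\dot g_t(\lambda)=\Omega_t(\lambda)g_t(\lambda),\qquad g_0=1. \tag{2.1}$$

Then $g_t\to1$ at infinity, and (1.5) gives

$$G_t(x)^T=g_t(a(x))\,G_0(x)^T,\qquad F_t(x)=F_0(x)\,g_t(a(x))^{-1}. \tag{2.2}$$

Set $\mathcal A_t=\mathcal N_t(\Phi_t)\,d\Phi_t$. Denote by $N_t\{\mu\}=\int_{a(x)=\mu}N_t(x)\,dx$ the residue carried by a single point $\mu$.

**Proposition 2.2:** *We have $g_t\in\mathcal G_t$ and*

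$$\mathcal A_t=\mathcal A_0^{\,g_t}\quad\text{almost everywhere in }\mathbb C. \tag{2.3}$$

*Moreover, for every $\mu$, with $\ell_t=\int_0^tk_s\,ds$,*

$$g_t(\lambda)-g_t(\mu)\exp\big(\ell_t(\lambda,\mu)N_0\{\mu\}\big)\to0\quad\text{as }\lambda\to\mu. \tag{2.4}$$

*Proof:* We have $|k_t|\le\Lambda^2$ and $|\nabla_\lambda k_t|\le C|\lambda-\mu|^{-1}$. Also $\dot k_t=-k_t^2$ on each affine piece. Hence $\Omega_t-\dot\Phi_tB$ is a piecewise continuous curve in $\mathcal W$, and (2.1) can be solved in $\mathcal G_t$. The same holds on any larger disc.

Put $w=\Phi_t(\lambda)$. Wherever (1.2) converges absolutely at $w$,

$$\int\frac{[\Omega_t(a(x))-\Omega_t(\lambda),N_t(x)]}{w-\alpha(x)}\,dx=[\Omega_t(\lambda),B].$$

Indeed, the terms containing $B$ give the right side. The remaining double integral vanishes, because the coefficient of $[N_t(x'),N_t(x)]$ is symmetric in $x,x'$. For $\alpha(x)\neq\alpha(x')$ that coefficient is minus a second divided difference.

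Since $\partial_t\big(d\Phi_t/(\Phi_t-\Phi_t(\mu))\big)=d_\lambda k_t(\lambda,\mu)$, it follows that

$$\dot{\mathcal A}_t=d\Omega_t+[\Omega_t,\mathcal A_t].$$

Thus $R=dg_t-\mathcal A_tg_t+g_t\mathcal A_0$ satisfies $\dot R=\Omega_tR$ and $R|_{t=0}=0$. This proves (2.3).

The second term of (2.4) solves (2.1) with generator $\Omega_t(\mu)+k_t(\lambda,\mu)N_t\{\mu\}$. By dominated convergence, the difference between this generator and $\Omega_t(\lambda)$ tends boundedly to zero as $\lambda\to\mu$. Gronwall's inequality gives (2.4). ∎

The connection $d-\mathcal N\,d\lambda$ has curvature supported on the spectrum of $A$. Equation (2.3) says that it is carried along by the isotopy, up to gauge. In particular, its monodromy on the complement of the spectrum is preserved.

## 3. Isomonodromic Deformations and the $\bar\partial$-Problem

### 3.1 Gauges and Their Determinants

Let

$$\mathcal Cf(w)=\frac1\pi\int\frac{f(\zeta)\,d^2\zeta}{w-\zeta},\qquad \Pi=\partial\,\mathcal C.$$

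We use the following standard facts.

- One has $\bar\partial\mathcal Cf=f$, and $\mathcal C$ maps $L^p(D)$ into Hölder continuous functions. The operator $\Pi$ is bounded on $L^s(\mathbb C)$ for $1<s<\infty$ ([AIM], Ch. 4), and hence also on $L^s$ functions with values in a Hilbert space, such as $\mathfrak S_2$.
- The functions $\det_3(1-\mathbf K)=\det\big((1-\mathbf K)e^{\mathbf K+\mathbf K^2/2}\big)$ and $\det_3(1-\mathbf K)\,(1-\mathbf K)^{-1}$ are entire on $\mathfrak S_3$ and bounded on bounded sets. For small $\mathbf K$, $\log\det_3(1-\mathbf K)=-\sum_{m\ge3}\mathrm{tr}\,\mathbf K^m/m$ ([S], Ch. 9; [DS], XI.9).

**Lemma 3.1:** *For $q\in L^p(D;\mathfrak S_2)$, the operator $\mathcal Cq$ on $L^2(D;\mathfrak h)$ lies in $\mathfrak S_p\subset\mathfrak S_3$, with norm at most $C\|q\|_{L^p}$. For $m\ge3$, $\mathrm{tr}(\mathcal Cq)^m$ is the cyclic integral of the kernels, and, with $w_{m+1}=w_1$,*

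$$\int_{D^m}\prod_{i=1}^m\frac{\|q_i(w_i)\|_2\,d^2w_i}{|w_i-w_{i+1}|}\le C^m\prod_{i=1}^m\|q_i\|_{L^p}. \tag{3.1}$$

*Proof:* This is the Kato–Seiler–Simon argument ([S], Ch. 4). The operator with kernel $\gamma(w-\zeta)q(\zeta)$ has Hilbert–Schmidt norm at most $\|\gamma\|_{L^2}\|q\|_{L^2}$ and operator norm at most $\|\gamma\|_{L^1}\|q\|_{L^\infty}$. By complex interpolation, its $\mathfrak S_p$ norm is at most $\|\gamma\|_{L^{p'}}\|q\|_{L^p}$. Both $1/w$ and $1/|w|$ are locally in $L^{p'}$.

Truncating these kernels near $w=0$ gives Hilbert–Schmidt operators, for which traces of products are cyclic integrals. Removing the truncation in the scalar kernel $1/|w|$ gives (3.1) by monotone convergence. Dominated convergence then gives the trace formula. ∎

A *gauge* is a family $h_t\in\mathcal G_t$ with the following properties. It equals $1$ for $t=0$ and outside a compact subset of $D$. The curve $e_t^{-1}h_t$ is piecewise $C^1$ in $1+\mathcal W$. Finally, the function $Q_t$ defined by

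$$\mathcal A_0^{\,h_t}\wedge d\Phi_t=Q_t\,d\bar\lambda\wedge d\lambda$$

is a piecewise $C^1$ curve in $L^p(D;\mathfrak S_1)$. To a gauge we attach an operator on $L^2(D;\mathfrak h)$ and its determinant:

$$\mathbf K_t(\lambda,\zeta)=\frac{Q_t(\zeta)}{\pi\,(\Phi_t(\lambda)-\Phi_t(\zeta))},\qquad \Delta_t=\det{}_3(1-\mathbf K_t). \tag{3.2}$$

Note that $\Delta_0=1$.

At fixed $t$ we use the coordinate $w=\Phi_t(\lambda)$, and define functions of $w$ by

$$\mathcal A_0^{\,h_t}=P\,dw+q\,d\bar w,\qquad q'\,d^2w=\dot Q_t\,d^2\lambda,\qquad v=\dot\Phi_t,\qquad \omega=\dot h_th_t^{-1}.$$

Dots are always taken at fixed $\lambda$. Since $q\,d^2w=Q_t\,d^2\lambda$, the operator $\mathbf K_t$ is similar to $\mathcal Cq$, so $\Delta_t$ is defined. Put

$$\mathcal E(J)=\frac1\pi\int\mathrm{tr}\Big(J(q'-q\,\partial v)+\tfrac12J^2\,\bar\partial v\Big)d^2w,\qquad \mathcal R=\mathcal E(\Pi q)-\frac1\pi\int\mathrm{tr}(q\,\partial\omega)\,d^2w.$$

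The quantity $\mathcal R$ is determined by the initial data and the gauge, without solving (1.5).

**Lemma 3.2:** *Suppose that the solution exists for $0\le t\le1$ and that $\sup_t\|Q_t\|_{L^p}$ is sufficiently small. Then $\chi=h_tg_t^{-1}$ satisfies $\chi=1+\mathcal C(q\chi)$ almost everywhere, and*

$$\frac{d}{dt}\log\Delta_t=-\frac1{2\pi}\int\bar\partial v\;\mathrm{tr}(\mathcal N_t^2-P^2)\,d^2w+\mathcal R. \tag{3.3}$$

For $v=0$, the variation computed below is of the type found by Polyakov and Wiegmann [PW]. For smooth nilpotent matrix potentials it is Proposition 3.2 of Bertola, Grava and Orsatti [BGO].

*Proof:* By (2.3), $\mathcal A_0^{h_t}=\mathcal A_t^{\chi}$. In components,

$$\bar\partial\chi=q\chi,\qquad P=J+\chi\mathcal N_t\chi^{-1},\qquad J:=\partial\chi\,\chi^{-1}. \tag{3.4}$$

Since $\chi\to1$ at infinity, Liouville's theorem gives the integral equation. For small $q$, its unique bounded solution is the Neumann series. Thus $J=\Pi(q\chi)\chi^{-1}\in L^p(D;\mathfrak S_2)$. Also $J\in L^{p'}(D;\mathfrak S_1)$, because $\chi\in1+\mathcal W$.

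We first show that

$$\frac d{dt}\log\Delta_t=\mathcal E(\Pi q)-\mathcal E(J). \tag{3.5}$$

By (3.1), the series for $\log\Delta_t$ may be differentiated termwise. In the coordinate $w$, this replaces one factor $q(\zeta)/(w-\zeta)$ by $(q'(\zeta)-kq(\zeta))/(w-\zeta)$, where $k=(v(w)-v(\zeta))/(w-\zeta)$.

Both sides of (3.5) are now functions of the triple $(q,q',v)$. They are continuous in $q,q'\in L^p(D;\mathfrak S_2)$. By dominated convergence, they are also the limits of their values at mollifications of $v$. So we may take $q,q',v$ smooth and compactly supported.

The operator $(1-\mathcal Cq)^{-1}\mathcal C$ inverts $\bar\partial-q$, and hence equals $\chi\,\mathcal C\chi^{-1}$. The differentiated series therefore sums to

$$\frac1{\pi^2}\iint\frac{\mathrm{tr}\big[(\chi(\zeta)\chi(w)^{-1}-1)\,q(w)\,(q'(\zeta)-kq(\zeta))\big]}{(w-\zeta)^2}\,d^2w\,d^2\zeta. \tag{3.6}$$

We split this into principal value integrals and use

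$$\Pi(\chi^{-1}q)=\chi^{-1}J,\qquad \Pi(q\chi)=J\chi.$$

The terms containing $q'$ give $\frac1\pi\int\mathrm{tr}((\Pi q-J)q')$. The others give $I(q,q)-I(\chi^{-1}q,q\chi)$, where

$$\begin{aligned}I(f_1,f_2)&=\frac1{\pi^2}\,\mathrm{p.v.}\!\iint\frac{v(w)-v(\zeta)}{(w-\zeta)^3}\,\mathrm{tr}(f_1(w)f_2(\zeta))\\&=\frac1{2\pi}\int v\,\mathrm{tr}(f_1\,\partial\Pi f_2+f_2\,\partial\Pi f_1)\\&=\frac1{2\pi}\int\mathrm{tr}\big(\bar\partial v\;\Pi f_1\,\Pi f_2-\partial v\,(f_1\Pi f_2+f_2\Pi f_1)\big).\end{aligned}$$

The last step is integration by parts, using $\partial f=\bar\partial\Pi f$. In particular,

$$I(\chi^{-1}q,q\chi)=\frac1{2\pi}\int\mathrm{tr}(J^2\bar\partial v-2qJ\,\partial v),$$

and $I(q,q)$ is the same expression with $\Pi q$ in place of $J$. This proves (3.5).

Return to the original data. The derivative of $\mathcal A_0^{h_t}$ is $d\omega+[\omega,\mathcal A_0^{h_t}]$, so differentiating the definition of $Q_t$ gives

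$$q'-q\,\partial v=\bar\partial\omega+[\omega,q]-P\,\bar\partial v.$$

From (3.4), $\bar\partial J=\partial q+[q,J]$ in the sense of distributions. This identity may be tested against $\omega\in vB+\mathcal W$ by mollification. For the part in $\mathcal W$, use $J,q\in L^p(\mathfrak S_2)$. For $vB$, use $J,q,[q,J]\in L^1(\mathfrak S_1)$. The result is

$$\int\mathrm{tr}\,J(\bar\partial\omega+[\omega,q])=\int\mathrm{tr}(q\,\partial\omega).$$

Consequently

$$\mathcal E(J)=\frac1\pi\int\mathrm{tr}(q\,\partial\omega)+\frac1{2\pi}\int\bar\partial v\;\mathrm{tr}(J^2-2JP).$$

Since $\chi-1$ is trace class, (3.4) gives $\mathrm{tr}(J^2-2JP)=\mathrm{tr}(\mathcal N_t^2-P^2)$. ∎

To compare (3.3) with (1.3), we shall use the following identities. They hold for compactly supported Lipschitz $v$ and $\alpha\neq\alpha'$:

$$-\frac1\pi\int\frac{\bar\partial v\,d^2w}{w-\alpha}=v(\alpha),\qquad -\frac1\pi\int\frac{\bar\partial v\,d^2w}{(w-\alpha)(w-\alpha')}=\frac{v(\alpha)-v(\alpha')}{\alpha-\alpha'}. \tag{3.7}$$

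Write $H_t[v]$ for (1.3) evaluated on $N_t$ with $\dot\alpha=v\circ\alpha$. Along the isotopy, $\frac d{dt}\log\tau=H_t[v]$.

### 3.2 The $\tau$-Function as a Fredholm Determinant

In the next statement $N(x)$ is formed from the initial data $\xi$, and

$$U(\lambda)=\int\frac{d\nu_\xi(\mu)}{|\lambda-\mu|}.$$

**Theorem 3.3 (determinant formula):** *Let $\Phi_t$ be an isotopy representing $\varphi$, and put $\Phi=\Phi_1$. Suppose that for some $p>2$*

$$U\,\bar\partial\Phi_t\in L^p(D)\quad\text{for all }t. \tag{3.8}$$

*Then $\tau(\varphi,\mathrm{id};z\xi)$ extends to an entire function of $z$, and*

$$\tau(\varphi,\mathrm{id};\xi)=e^{W}\det{}_3(1-\mathbf K), \tag{3.9}$$

*where*

$$\mathbf K(\lambda,\zeta)=\frac{\bar\partial\Phi(\zeta)}{\pi(\Phi(\zeta)-\Phi(\lambda))}\;e^{(\Phi(\zeta)-\zeta)B}\Big(\int\frac{N(x)\,dx}{\zeta-a(x)}\Big)e^{-(\Phi(\zeta)-\zeta)B},$$

$$W=\int(\varphi(a)-a)\,\mathrm{tr}(BN)\,dx+\frac12\iint_{\delta\ne0}\Big(\frac{\sigma_1f(0)}\delta-\int_0^{\sigma_1}\frac{(\sigma_1-s)f(s)}{(\delta+s)^2}\,ds\Big)dx\,dx'.$$

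*Here*

$$\delta=a(x)-a(x'),\qquad \sigma_t=\Phi_t(a(x))-\Phi_t(a(x'))-\delta,\qquad f(s)=\mathrm{tr}\big(e^{sB}N(x)e^{-sB}N(x')\big),$$

*and the inner integral is taken along $s=\sigma_t$.*

*Condition (3.8) can be met for every $\varphi$ if $E$ is finite. It holds for every isotopy if, for some $C,\gamma>0$, every disc of radius $r$ has $\nu_\xi$-measure at most $Cr^\gamma$.*

*Proof:* We may assume $p\le3$. Take $h_t=e_t$. Then

$$\mathcal A_0^{h_t}=B\,d\Phi_t+e_t(\mathcal N_0-B)e_t^{-1}d\lambda,\qquad Q_t=-\bar\partial\Phi_t\;e_t(\mathcal N_0-B)e_t^{-1},\qquad\omega=vB.$$

Since $\Phi_t$ is piecewise affine, (3.8) also holds for $\dot\Phi_t$. So $h_t$ is a gauge, and $\mathbf K_1=\mathbf K$. Replace $N$ by $\epsilon N$ with $\epsilon=z^2$ small, so that Lemma 3.2 applies.

The chain rule gives $|\bar\partial v|\circ\Phi_t\le C(|\bar\partial\Phi_t|+|\bar\partial\dot\Phi_t|)$. As $U\in L^{p'}(D)$, the function $|\bar\partial v|\,(U\circ\Phi_t^{-1})^2$ is integrable. Fubini's theorem and (3.7) give

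$$H_t[v]+\frac1{2\pi}\int\bar\partial v\,\mathrm{tr}(\mathcal N_t^2-B^2)=\frac1{2\pi}\sum_\mu\mathrm{tr}(N_0\{\mu\}^2)\int\frac{\bar\partial v\,d^2w}{(w-\Phi_t(\mu))^2}.$$

The sum is over the atoms of $\nu_\xi$, and we have used that $N_t\{\mu\}$ is conjugate to $N_0\{\mu\}$.

Now $P-B$, $q$ and $q'$ are linear in $\epsilon$. By (3.3), $\log(\tau/\Delta_1)$ is therefore a polynomial of degree at most two in $\epsilon$. Since $\log\Delta_1=O(\epsilon^3)$, it is the second order Taylor polynomial of $\log\tau$.

To compute this polynomial, note that $N_t(x)=\epsilon\,e_t(a(x))N(x)e_t(a(x))^{-1}+O(\epsilon^2)$. By (1.5),

$$\mathrm{tr}(BN_t(x))=\epsilon\,\mathrm{tr}(BN(x))-\epsilon^2\int_{\delta\ne0} dx'\int_0^{\sigma_t}\frac{f'(s)\,ds}{\delta+s}+O(\epsilon^3).$$

The inner integral is antisymmetric in $x,x'$. Hence the coefficient of $\epsilon^2$ in $H_t[v]$ is

$$\frac12\iint\dot\sigma_t\Big(\frac{f(\sigma_t)}{\delta+\sigma_t}-\int_0^{\sigma_t}\frac{f'\,ds}{\delta+s}\Big)=\frac12\iint\dot\sigma_t\Big(\frac{f(0)}\delta-\int_0^{\sigma_t}\frac{f\,ds}{(\delta+s)^2}\Big).$$

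Integration in $t$ gives $W$. This proves (3.9) for small $z$, and its right side is entire in $z$.

For finite $E$, (3.8) follows from Lemma 2.1. In the other case we may take $\gamma\le1$. Then $\int|\lambda-\mu|^{-\gamma p'/2}d\nu_\xi(\mu)$ is bounded, and Hölder's inequality gives

$$U(\lambda)^p\le C\int|\lambda-\mu|^{-(1-\gamma/2)p}\,d\nu_\xi(\mu).$$

This is locally integrable when $p$ is close to $2$. ∎

Already for finite matrices, (3.9) applies to every solution, without the null conditions imposed in [H2]. Its kernel requires no monodromy data.

### 3.3 The Painlevé Property

For general data (3.8) can fail, since $U$ need not even be locally square integrable away from the atoms. We therefore construct a different gauge. The key point is that a finite measure is, locally, a single atom plus a measure of small mass, and data of that kind can be propagated along the whole isotopy.

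In the next proposition, $\tau_1$ and $\xi_1$ denote the $\tau$-function and the solution at $t=1$, normalized by $\tau=1$ and $(F,G)=\xi$ at $t=0$. A set is *balanced* if it is stable under multiplication by scalars of modulus at most one.

**Proposition 3.4:** *Given $\Lambda$ and $\xi_*\in M$, there are a balanced open set $\mathcal U\ni\xi_*$ and a constant $C$ with the following property. For every isotopy of size $\Lambda$ and every $B$ with $\|B\|\le\Lambda$, the germs of $\tau_1$ and $\tau_1\xi_1$ at $\xi=0$ extend holomorphically to $\mathcal U$, with bound $C$. On $\mathcal U$,*

$$\tau_1=e^{W}\det{}_3(1-\mathbf K_1),$$

*where $W$ is holomorphic and $\mathbf K_1$ is the operator (3.2) of a gauge depending holomorphically on $\xi$.*

*Proof:* **Step 1: local solutions.** Fix $R>\|\xi_*\|$, and let $\varepsilon>0$ be small in terms of $\Lambda$ and $R$ only. By compactness, $E$ is covered by open discs $D_1,\dots,D_n$ of radius less than $1$, with distinct centres $\lambda_j\in E$, such that $\nu_{\xi_*}(D_j\setminus\{\lambda_j\})<\varepsilon$. Define

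$$\mathcal U=\{\xi:\ \|\xi\|<R,\ \ \nu_\xi(D_j\setminus\{\lambda_j\})<\varepsilon\text{ for all }j\}.$$

This set is open and balanced.

For $\xi\in\mathcal U$, let $N^{(j)}_t$ solve (1.5) with the initial data restricted to $a^{-1}(D_j)$. Let $m_1(t)$ be the integral of $\|N_t^{(j)}\|_1$ over $a^{-1}(\lambda_j)$, and $m_2(t)$ its integral over the rest of $X$. Since $k_t(\lambda_j,\lambda_j)=0$,

$$\dot m_1\le C_\Lambda(1+m_2)\,m_1,\qquad \dot m_2\le C_\Lambda(1+m_1+m_2)\,m_2.$$

As long as $m_2\le1$, the first inequality bounds $m_1$, and the second then gives $m_2\le C_{\Lambda,R}\,\varepsilon$. For small $\varepsilon$ the solution therefore exists on $[0,1]$. It is bounded and holomorphic on $\mathcal U$.

Denote the associated objects by $g^{(j)}$, $\mathcal N^{(j)}$, $\mathcal A^{(j)}$ and $H^{(j)}$. Put also $D_0=\mathbb C\setminus E$, $N^{(0)}=0$ and $g^{(0)}_t=e_t$.

**Step 2: gluing.** Choose a smooth partition of unity $\rho_0,\dots,\rho_n$ subordinate to the $D_j$, with $\rho_j=1$ near $\lambda_j$ for $j\ge1$. Choose smooth cutoffs $0\le\eta_j\le1$, equal to $1$ near $\lambda_j$ and supported in the interior of $\{\rho_j=1\}$. Put $\hat g^{(0)}=e_t$, and for $j\ge1$ define $\hat g^{(j)}$ by

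$$\partial_t\hat g^{(j)}=\Big(\dot\Phi_tB+(1-\eta_j)\,k_t(\lambda,\lambda_j)\,N_t^{(j)}\{\lambda_j\}\Big)\hat g^{(j)},\qquad\hat g^{(j)}|_{t=0}=1.$$

Then $e_t(\hat g^{(j)})^{-1}-1$ is Lipschitz in $\lambda$ with values in $\mathfrak S_1$. Off the support of $\eta_j$, the generators of $\hat g^{(j)}$ and $g^{(j)}$ differ by at most $\Lambda^2m_2$ in trace norm. There, if $\varepsilon$ is small in terms of $\Lambda$ and $R$,

$$\|(\hat g^{(j)})^{-1}g^{(j)}-1\|_1\le\tfrac12.$$

Define

$$h_t=\sum_{j=0}^nc_j\,g^{(j)}_t,\qquad c_j=\rho_j\,e_t\,(\hat g^{(j)})^{-1}. \tag{3.10}$$

Near the support of $\eta_j$ this sum has one term, which is invertible. Elsewhere $e_t^{-1}h_t$ is a convex combination of operators within $\frac12$ of the identity. Hence $h_t\in\mathcal G_t$.

Apply (2.3) to each $g^{(j)}$ and use $\mathcal A_t^{(j)}\wedge d\Phi_t=0$. This gives

$$\mathcal A_0^{h_t}\wedge d\Phi_t=\sum_j\Big(dc_j\,g^{(j)}_t+c_jg^{(j)}_t(\mathcal N_0-\mathcal N_0^{(j)})\,d\lambda\Big)h_t^{-1}\wedge d\Phi_t.$$

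The difference $\mathcal N_0-\mathcal N_0^{(j)}$ is locally bounded in $D_j$ in trace norm. The first sum is also bounded in trace norm, since it equals $\sum d(c_j-\rho_j)\,g_t^{(j)}+\sum d\rho_j\,(g_t^{(j)}-e_t)$. Thus $Q_t$ and $\dot Q_t$ lie in $L^\infty(D;\mathfrak S_1)$, and $h_t$ is a gauge.

All these objects are holomorphic on $\mathcal U$. Their bounds, and those below, depend only on $\Lambda$, $R$, the discs and the cutoffs. Since $Q_t=0$ for $\xi=0$, Lemma 3.2 applies to small $\xi$.

**Step 3: continuation of $\tau$.** On $D_j$ we have

$$\mathcal A_0^{\,g^{(j)}_t}=\mathcal A_t^{(j)}+r_j,$$

where $r_j$ is a locally bounded $\mathfrak S_1$-valued form. Put $v_j=(\rho_j\circ\Phi_t^{-1})\,v$, so that $v=\sum v_j$. We make two comparisons.

First let $\xi$ be small, so that $g_t$ exists, and put $u=g_t(g_t^{(j)})^{-1}$. Then $\mathcal A_t=(\mathcal A_t^{(j)}+r_j)^u$, so the derivative of $u$ with respect to $\bar w$ is locally bounded on $D_j$. By (2.4), $u$ is continuous at every point of $D_j$, since the two exponential factors coincide. Hence $u$ is locally Hölder continuous on $D_j$.

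For $a(x)\in D_j$, (2.2) shows that $u(a(x))$ conjugates $N_t^{(j)}(x)$ into $N_t(x)$. Therefore, for some $\kappa>0$,

$$\big|\mathrm{tr}\big(N_t(x)N_t(x')-N_t^{(j)}(x)N_t^{(j)}(x')\big)\big|\le C|\alpha(x)-\alpha(x')|^\kappa\,\|N_0(x)\|_1\|N_0(x')\|_1$$

when $a(x),a(x')$ both lie in a closed neighbourhood of $\mathrm{supp}\,\rho_j$ contained in $D_j$.

The integral of $|\bar\partial v_j|/|(w-\alpha)(w-\alpha')|$ is $O(1+|\log|\alpha-\alpha'||)$. It is bounded if either point comes from outside that neighbourhood. Fubini's theorem and (3.7) thus apply to the difference of the two Hamiltonians:

$$H_t[v_j]-H_t^{(j)}[v_j]=-\frac1{2\pi}\int\bar\partial v_j\,\mathrm{tr}\big(\mathcal N_t^2-(\mathcal N_t^{(j)})^2\big). \tag{3.11}$$

Pairs with $\alpha=\alpha'$ contribute nothing. Inside the neighbourhood the difference of traces vanishes, and outside it $\int\bar\partial v_j\,(w-\alpha)^{-2}=0$.

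Next let $\xi\in\mathcal U$ be arbitrary, and put $u=h_t(g_t^{(j)})^{-1}$. Then $\mathcal A_0^{h_t}=(\mathcal A_t^{(j)}+r_j)^u$. Since $q$ is bounded, $\bar\partial u$ is again locally bounded. The boundedness of $\Pi$ gives $\partial u\in L^p_{\rm loc}(\mathfrak S_2)$. Hence, on $\Phi_t(D_j)\cap D$,

$$P=u\,(\mathcal N_t^{(j)}+S)\,u^{-1},\qquad S\in L^p_{\rm loc}(\mathfrak S_2)\cap L^{p'}_{\rm loc}(\mathfrak S_1).$$

Since $\mathcal N_t^{(j)}-B\in L^{p'}(D;\mathfrak S_1)$, the function

$$\mathrm{tr}\big(P^2-(\mathcal N_t^{(j)})^2\big)=\mathrm{tr}\big(S^2+2S\mathcal N_t^{(j)}\big)$$

is integrable on $\mathrm{supp}\,v_j$. As an element of $L^1$, it is bounded and holomorphic in $\xi\in\mathcal U$.

For small $\xi$, (3.3) and (3.11) give

$$\frac d{dt}\log\frac{\tau_t}{\Delta_t}=\sum_j\Big(H_t^{(j)}[v_j]-\frac1{2\pi}\int\bar\partial v_j\,\mathrm{tr}\big(P^2-(\mathcal N_t^{(j)})^2\big)\Big)-\mathcal R. \tag{3.12}$$

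The full solution no longer occurs on the right side, which is bounded and holomorphic on all of $\mathcal U$. Let $W$ be its integral over $[0,1]$. Then $e^W\Delta_1$ is the required extension of $\tau_1$.

**Step 4: continuation of the solution.** By (3.10), $h_t$ satisfies the same relation (2.4) as $g_t$. Indeed, the $c_j$ are continuous, and $N_0^{(j)}\{\mu\}=N_0\{\mu\}$ whenever $\mu\in\mathrm{supp}\,\rho_j$. For small $\xi$, the function $\chi=h_1g_1^{-1}$ is therefore continuous everywhere, and the integral equation of Lemma 3.2 holds at every point, including those of $E$.

For $\mathbf f\in\mathfrak h$, regarded as a constant function, it follows that

$$\chi\mathbf f=\mathbf f+\mathbf K_1\mathbf f+\mathbf K_1^2(1-\mathbf K_1)^{-1}\mathbf f.$$

Since $Q_1$ is bounded, $\mathbf K_1$ maps $L^2$ to $L^4$ and $L^4$ to $C(\bar D;\mathfrak h)$. So $\Delta_1\chi$ extends to a bounded holomorphic function on $\mathcal U$, with values in the bounded operators $\mathfrak h\to C(\bar D;\mathfrak h)$.

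The function $(\chi^{-1})^T$ solves the same problem with potential $-q^T$. Reversing the cyclic integrals of Lemma 3.1 shows that this potential has the same determinant. Hence $\Delta_1\chi^{-1}$ extends as well. By (2.2),

$$F_1(x)=F_0(x)\,(h_1^{-1}\chi)(a(x)),\qquad G_1(x)^T=(\chi^{-1}h_1)(a(x))\,G_0(x)^T.$$

Thus $\Delta_1\xi_1$, and with it $\tau_1\xi_1$, extends boundedly and holomorphically to $\mathcal U$. ∎

Duality now allows both spectra to move at once.

**Theorem 3.5 (Painlevé property):** *There are holomorphic maps*

$$\tau:\mathbb T\times M\to\mathbb C,\qquad Z:\mathbb T\times M\to M,$$

*with $\tau(o;\xi)=1$ and $Z(o;\xi)=\xi$, such that for every $\xi\in M$:*

1. *$(F,G)=Z/\tau$ solves (1.4) off the zero set of $\tau(\cdot\,;\xi)$, and $d\log\tau=\theta$ there;*
2. *the solution is unbounded near every zero of $\tau(\cdot\,;\xi)$.*

*In particular, the solution with any initial value $\xi$ is single valued and meromorphic on $\mathbb T$, and $\tau F$, $\tau G$ are holomorphic.*

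*Proof:* Let $(\tau^{\rm I},Z^{\rm I})(\varphi,\psi;\xi)$ be the germ of $(\tau_1,\tau_1\xi_1)$ for the flow from $(\mathrm{id},\psi)$ to $(\varphi,\psi)$. Its homogeneous Taylor polynomials in $\xi$ are holomorphic on $\mathbb T\times M$.

Fix $(\varphi_*,\psi_*,\xi_*)$. Apply Lemma 2.1 at $\varphi_*$, and Proposition 3.4 to $2\xi_*$. By Cauchy's estimates, the polynomial of degree $m$ is bounded by $C2^{-m}$ for $\xi\in\frac12\mathcal U$ and $(\varphi,\psi)$ near $(\varphi_*,\psi_*)$. Hence the Taylor series converges locally uniformly, and $(\tau^{\rm I},Z^{\rm I})$ is holomorphic on $\mathbb T\times M$. By duality, so is the pair $(\tau^{\rm II},Z^{\rm II})$ for the flow from $(\varphi,\mathrm{id})$ to $(\varphi,\psi)$.

On $O_{\rm I}=\{\tau^{\rm I}(\varphi,\mathrm{id};\xi)\neq0\}$ define

$$(\tau,Z)=\tau^{\rm I}(\varphi,\mathrm{id};\xi)\cdot(\tau^{\rm II},Z^{\rm II})(\varphi,\psi;\xi'),\qquad \xi'=\frac{Z^{\rm I}}{\tau^{\rm I}}(\varphi,\mathrm{id};\xi). \tag{3.13}$$

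On $O_{\rm II}=\{\tau^{\rm II}(\mathrm{id},\psi;\xi)\neq0\}$ use the dual formula. The two definitions agree near $(o,0)$ by Proposition 1.1. They therefore agree on $O_{\rm I}\cap O_{\rm II}$, which is connected, being the complement of the zero set of a nonzero holomorphic function.

Let $(\varphi_*,\psi_*,\xi_*)$ lie in neither set. The function $\tau^{\rm I}(\cdot\,,\mathrm{id};\xi_*)$ equals $1$ at $\mathrm{id}$, so it does not vanish identically near $\varphi_*$. Choose a small $\dot\varphi$ such that it has no zero on the circle $\varphi_*+s\dot\varphi$, $|s|=1$. Then

$$\frac1{2\pi i}\oint_{|s|=1}(\tau,Z)(\varphi+s\dot\varphi,\psi;\xi)\,\frac{ds}s$$

is holomorphic near $(\varphi_*,\psi_*,\xi_*)$. It equals $(\tau,Z)$ on the dense set $O_{\rm II}$, because membership of $O_{\rm II}$ does not depend on $\varphi$. This extends $(\tau,Z)$ to all of $\mathbb T\times M$.

After clearing denominators, the equations in 1 are holomorphic identities. They hold near $(o,0)$, and hence everywhere.

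For 2, take a small complex disc through the zero on which $\tau(\cdot\,;\xi)$ does not vanish identically. On it $d\log\tau$ has a pole, whereas $\theta$ would be bounded if $(F,G)$ were. ∎

### 3.4 Integrable Kernels with Two Continuous Spectra

We close with solutions of the type studied in [H2] in which neither spectrum need be discrete.

Let $\mu_1,\mu_2$ be complex measures of total mass zero on a compact interval $X=Y\subset\mathbb R$, and take $dx=|\mu_1|$, $dy=|\mu_2|$. For increasing bi-Lipschitz maps $\varphi,\psi$, put $\alpha=\varphi(x)$ and $\beta=i\psi(y)$. Let $f_1,f_2$ be the distribution functions of $\varphi_*\mu_1$ and $\psi_*\mu_2$. These are arbitrary compactly supported functions of bounded variation. The Fourier multiplier $S=f_2(-i\partial)$ has kernel

$$S(\lambda,\lambda')=\frac{i}{2\pi(\lambda-\lambda')}\int e^{\beta(y)(\lambda-\lambda')}\,d\mu_2(y).$$

**Proposition 3.6:** *If $\det(1-Sf_1)$ is nonzero at $o$, then it is a constant multiple of a $\tau$-function of (1.4).*

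*Proof:* We use the commutator method of [JMMS], [TW]. Put

$$R=(1-Sf_1)^{-1}S,\qquad u_+=(1-Sf_1)^{-1}e^{\beta\lambda},\qquad u_-=(1-S^Tf_1)^{-1}e^{-\beta\lambda}.$$

Commuting with $\lambda$ and with $\partial_\lambda$ gives

$$(\lambda-\lambda')R(\lambda,\lambda')=\frac i{2\pi}\int u_+(\lambda,y)\,u_-(\lambda',y)\,d\mu_2(y), \tag{3.14}$$

$$\partial_\lambda u_+=\beta u_++\int R(\lambda,\alpha(x'))\,u_+(\alpha(x'),y)\,d\mu_1(x'). \tag{3.15}$$

At fixed $\lambda$, the variation of $u_+$ with $\varphi$ is the integral in (3.15) with an extra factor $-\dot\alpha(x')$. The same formulae hold for $u_-$, with $R^T$ and $-\beta$. Adding the two variations and using (3.14), we find that

$$G=u_+(\alpha(x),y),\qquad F=\frac i{2\pi}\,u_-(\alpha(x),y)\,\frac{d\mu_1}{dx}\frac{d\mu_2}{dy}$$

satisfy (1.5). The variation of $\log\det(1-Sf_1)$ is $\int\dot\alpha\,R(\alpha,\alpha)\,d\mu_1$. Evaluating the diagonal by (3.14) and (3.15), and symmetrizing in $x,x'$, gives (1.3).

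Writing $S$ as a Fourier integral and reversing the order of the variables in the Neumann series shows that $u_\pm$ and the determinant are unchanged when the two sets of data are interchanged. This extends to large data by continuation in a coupling constant. Moving the factor $i$ from $\beta$ to $\alpha$ does not change $\theta$, so the $\psi$-equations follow by duality.

Finally, the changes of variable $\lambda=\varphi(x)$ in the Fredholm series and $z=\psi(y)$ in the Fourier integral show that the determinant is entire in $(\varphi,\psi)$. The identity with $\tau$ therefore persists beyond its zeros. ∎

Step functions $f_1,f_2$ give scalar kernels of the Harnad–Its class. If only $f_1$ is a step function, one obtains deformed sine kernels of the kind studied in [IIKS], [CT], here with compactly supported weight.

For a general solution, (3.13) expresses $\tau$ on $O_{\rm I}$ as a nonvanishing factor times a product of two mutually dual determinants. Each is given in closed form by Theorem 3.3 when the corresponding condition (3.8) holds. Otherwise its kernel involves the local solutions of Step 1, and no closed form is claimed.
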